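# Hyperbolic polynomials in a magnetic field and a sharp convergence theorem for Moyal Feynman graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all terms of both hyperbolic polynomials of Gurau and Rivasseau, for every ribbon graph and for the whole family of Mehler propagators from the Grosse–Wulkenhaar model to the covariant (Landau) model. We show that a Laplacian on the dual graph controls these polynomials from above and below, uniformly over all Hepp sectors. For propagators given by arbitrary nonnegative quadratic Hamiltonians, we prove a necessary and sufficient condition for a smeared amplitude to converge. As an application we classify the divergences of the four-dimensional covariant quartic model, including its non-orientable interaction.

## 1. Introduction

A Moyal graph is called *orientable* if its half-edges can be signed alternately around each vertex so that every line joins opposite signs.

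**Previous results.**

- Gurau and Rivasseau [GR] introduced the polynomials $HU$ and $HV$ for the Grosse–Wulkenhaar model and proved their positivity properties. For orientable quartic graphs they computed some leading terms, which give lower bounds. Gurau and Tanasă [GT] found further terms, again for orientable graphs.
- Krajewski, Rivasseau and Vignes-Tourneret [KRV] evaluated the polynomials completely for the Grosse–Wulkenhaar propagator, that is, without magnetic field.
- For the covariant model, Rivasseau and Tanasă [RT] computed some leading terms and obtained lower bounds for orientable quartic graphs.
- Power-counting upper bounds for confining propagators are proved in [GW, RVW, GMRV]. The covariant Gross–Neveu model is treated in [V], for orientable interactions only. Chepelev and Roiban [CR] give a sufficient condition for convergence with translation-invariant propagators at fixed external momenta.

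**What is new.**

1. Theorem 1 evaluates $HU$ and $HV$ completely for every value of the magnetic parameter, with no condition on valences or orientability. The zero-field case was known, in a different form [KRV].
2. Theorem 2 replaces the ultraviolet lower bounds of [GR, GT, RT] by two-sided bounds. It gives all leading terms of $HU$, with relative error $O(\max t^2)$ in all Hepp sectors at once.
3. Theorem 3 is a necessary and sufficient convergence criterion. It holds for every invertible noncommutativity matrix and all nonnegative quadratic Hamiltonians, including anisotropic potentials and arbitrary constant magnetic fields.
4. Theorem 4 lists exactly the divergent graphs of the covariant quartic model, with both vertices $\bar\phi\star\phi\star\bar\phi\star\phi$ and $\bar\phi\star\bar\phi\star\phi\star\phi$ allowed.

We do not treat the subtraction of divergences.

The method is to write each propagator as a Gaussian average of left and right multiplications by plane waves. The double-line rule of 't Hooft then factorizes the amplitude over faces. The use of Pfaffians follows [GR]. A related approximate calculus on fuzzy spaces appears in [ST].

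## 2. Setting and results

### 2.1 Amplitudes

Let $D$ be even, and let $J$ be block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A linear change of coordinates brings any invertible noncommutativity matrix to the form $[x^\mu,x^\nu]_\star=2iJ^{\mu\nu}$. Put
$$k\wedge k'=k\cdot Jk',\qquad \operatorname{Tr}\phi=(4\pi)^{-D/2}\int\phi .$$
With $p=-i\nabla$, left and right $\star$-multiplication by $x$ are the operators
$$z=x-Jp,\qquad z'=x+Jp .$$
We also use $(z,z')$ as coordinates on phase space.

Let $G$ be a connected ribbon graph with a set $E$ of $L\ge1$ directed lines and with $N$ external legs. Let $\mathcal H$ be its set of half-edges, legs included. A line $e$ has a head $e'\in\mathcal H$ and a tail $e''\in\mathcal H$.

Let $\sigma$ send each half-edge to its successor at its vertex. Let $\iota$ exchange $e'$ with $e''$ and fix the legs. The *faces* are the cycles of $\sigma\iota$, and $f(h)$ is the face containing $h$. A face is *broken* if it contains a leg. It is *even* or *odd* according to its number of legs. The *dual graph* has the faces as vertices, and an edge from $f(e'')$ to $f(e')$ for each $e\in E$.

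A vertex of valence $n$ carries $\operatorname{Tr}(\phi_1\star\dots\star\phi_n)$. A line $e$ carries the kernel of $e^{-\alpha_e\hat H_e}$, with output variable at the head. Here $\hat H_e$ is the Weyl quantization of a real quadratic form $H_e(z,z')\ge0$. If $H_e$ is degenerate, we define the resulting oscillatory integrals by multiplying the Weyl symbol of $e^{-\alpha_e\hat H_e}$ by $e^{-\epsilon(|z|^2+|z'|^2)}$ and letting $\epsilon\downarrow0$.

Placing Schwartz functions $\psi_1,\dots,\psi_N$ on the legs gives the integrand $I_G(\alpha;\psi)$. Its kernel in the external positions is $I_G(\alpha;x)$. For a mass $m>0$, the amplitude is
$$\mathcal A_G(\psi)=\int_{(0,\infty)^L}I_G(\alpha;\psi)\,e^{-m^2\sum\alpha_e}\,d\alpha .$$

The letter $C$ denotes positive constants independent of $\alpha,x,\psi$. The sign $\asymp$ denotes two-sided bounds with such constants. A *Hepp sector* is a domain $0<\alpha_1\le\dots\le\alpha_L\le1$ for some numbering of the lines. In a sector we write $S_j=\{1,\dots,j\}$ and $S_0=\emptyset$.

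### 2.2 The polynomials

In this subsection all lines carry
$$H=\frac{p^2+\Omega^2x^2}{2\Omega}-\beta\,x\cdot Jp,\qquad \Omega>0,\quad -1\le\beta\le1. \tag{1}$$
The propagator of [GR, KRV] is the case $\beta=0$. The covariant propagator of [LSZ, RT] is the case $\beta=\pm1$. Put
$$a=\frac{\Omega+1}{2\sqrt\Omega},\qquad b=\frac{\Omega-1}{2\sqrt\Omega},\qquad t_{e\pm}=\tanh\frac{(1\pm\beta)\alpha_e}{2}.$$
Note that $a^2-b^2=1$.

Order the faces and choose a first half-edge in each. This totally orders $\mathcal H$. Let $\varepsilon_h$ be $+1$ or $-1$ according as an even or odd number of legs precede $h$ in its face. In $\mathbb R^{\mathcal H}$, with standard basis $\mathbf 1_h$, define
$$v_{e+}=a\,\varepsilon_{e'}\mathbf 1_{e'}+b\,\varepsilon_{e''}\mathbf 1_{e''},\qquad
v_{e-}=b\,\varepsilon_{e'}\mathbf 1_{e'}+a\,\varepsilon_{e''}\mathbf 1_{e''},\qquad
y^\mu=\sum_{\text{legs }j}\varepsilon_jx_j^\mu\,\mathbf 1_j .$$

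Define an alternating multilinear bracket, with any number of arguments, by the following rule. For $h_1<\dots<h_n$, set $\langle\mathbf 1_{h_1},\dots,\mathbf 1_{h_n}\rangle=1$ if every even face contains an odd number of the $h_i$ and every odd face contains an even number of them. Otherwise set it to $0$.

For $A\subset E\times\{\pm\}$, let $t^A=\prod_{i\in A}t_i$, and let $v_A$ be the list $(v_i)_{i\in A}$ in a fixed order. Thus $\langle v_A\rangle$ is a sum over the choices of one end for each element of $A$, with distinct ends obeying the parity rule. Each choice contributes the product of its coefficients $\pm a,\pm b$, times the sign of the permutation that sorts the chosen ends.

**Theorem 1.** *Define*
$$HU=\sum_A t^A\langle v_A\rangle^2,$$
$$HV=\frac12\sum_{\mu=1}^D\sum_At^A\langle v_A,y^\mu\rangle^2+i\sum_{r=1}^{D/2}\sum_At^A\langle v_A\rangle\langle v_A,y^{2r-1},y^{2r}\rangle .$$
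*Whenever $HU\neq0$,*
$$I_G(\alpha;x)=C\prod_{i\in E\times\{\pm\}}(1-t_i^2)^{D/4}\;HU^{-D/2}\,e^{-HV/HU}.$$
*One has $HU\ne0$ if $|\beta|<1$, and also if $\Omega\ne1$ and $G$ has an odd face.*

The rooted polynomials of [GR, RT] are included. By (3) below, the five-valent vertex is the quartic phase multiplied by $\exp(-i(x_1-x_2+x_3-x_4)\wedge x_5)$. So an unintegrated root hypermomentum is one extra leg at the root.

Let $q$ be the number of even faces. Let $R:\mathbb R^{\mathcal H}\to\mathbb R^q$ sum the coordinates over each even face. Define
$$\Delta=\sum_it_i\,(Rv_i)(Rv_i)^{\mathsf T},\qquad U=\det\Delta,\qquad \mathcal E=\frac12\sum_\mu Ry^\mu\cdot\Delta^{-1}Ry^\mu ,$$
with $U=1$ and $\mathcal E=0$ if $q=0$. The entries of $Ry^\mu$ are the alternating sums of the external positions on the even faces. Let $\ell_f$ be the number of half-edges in $f$, and put
$$\ell=\max_f\ell_f,\qquad \tau=\max(\Omega,\Omega^{-1})\max_it_i .$$

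**Theorem 2.**

**(a)** *On the whole integration domain,*
$$U\le HU\le U\prod_f\frac{(1+\tau)^{\ell_f}+(1-\tau)^{\ell_f}}2 .$$
*If $U\neq0$, then also*
$$\mathcal E\le\frac{\operatorname{Re}HV}{HU}\le(1+2\ell^2\tau^2)\,\mathcal E+\ell^2\tau\sum_j|x_j|^2 .$$

**(b)** *Replace each dual edge $e$ by two edges $(e,\pm)$. Weight the two ends of the edge $i$ by the corresponding coefficients of $v_i$. Then $U=\sum_At^Aw(A)^2$, summed over the spanning subgraphs $A$ in which every component is either a tree with exactly one odd face, or unicyclic with no odd face. The weight $w(A)$ is a product of the following factors:*

- *an edge not on a cycle contributes the weight of its end farther from the odd face or the cycle;*
- *a cycle of length $n$, traversed in either direction, contributes $\prod(\text{initial end weights})-(-1)^n\prod(\text{final end weights})$.*

**(c)** *Suppose $U\ne0$, and put $d(S)=q-\operatorname{rank}\{Rv_{e\pm}:e\notin S,\ t_{e\pm}\neq0\}$. In each Hepp sector,*
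$$HU\asymp\prod_j\alpha_j^{\,d(S_j)-d(S_{j-1})}.$$
*If $|\beta|<1$, then $d(S)$ is the number of even faces all of whose lines lie in $S$.*

The dual spanning trees used for power counting in [GR, RT] correspond to the acyclic terms in (b). The terms with cycles have the same total degree and can dominate in some sectors.

**Examples.** Take $\beta=0$, $c=a^2+b^2$ and $2s=1/\Omega$. For the rooted bubble, Theorem 1 gives $HU=c(t_1+t_2)(1+t_1t_2)$. This agrees with [GR, §5] up to normalization. For the rooted sunshine graph,
$$\Delta=\begin{pmatrix}c(t_1+t_2)&2ab\,t_2\\2ab\,t_2&c(t_2+t_3)\end{pmatrix},\qquad 16s^2U=(1+4s^2)^2(t_1t_2+t_1t_3+t_2t_3)+16s^2t_2^2 .$$
This is the entire quadratic part of the polynomial listed there. It includes the term in $t_2^2$, which the general bound of [GR] misses.

### 2.3 Convergence

Now let the forms $H_e\ge0$ be arbitrary. Let $\mathcal Z$ be the space of assignments of a point $z_f\in\mathbb R^D$ to each face, with $z_f=0$ on every broken face. For $S\subset E$, define
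$$\kappa(S)=\dim\{(z_f)\in\mathcal Z:\ H_e(z_{f(e')},z_{f(e'')})=0\text{ for all }e\notin S\}.$$
The set in braces is a linear space because $H_e\ge0$.

Let $\psi_0(x)=2^{D/2}e^{-|x|^2/2}$. Let $\|\psi\|_{\rm tr}$ be the trace norm of $\psi$ in the matrix base, which is finite for Schwartz $\psi$.

**Theorem 3.** *If $\kappa(\emptyset)>0$, the integrand with all $\psi_j=\psi_0$ is infinite. Suppose $\kappa(\emptyset)=0$.*

**(a)** *In each Hepp sector,*
$$|I_G(\alpha;\psi)|\le C\prod_{j=1}^N\|\psi_j\|_{\rm tr}\ \prod_{j=1}^L\alpha_j^{-(\kappa(S_j)-\kappa(S_{j-1}))/2}.$$
*When all $\psi_j=\psi_0$, the reverse inequality holds with another constant.*

**(b)** *The amplitude $\mathcal A_G(\psi)$ converges absolutely for all Schwartz $\psi$ if and only if*
$$2|S|>\kappa(S)\quad\text{for every nonempty }S\subset E .$$

**(c)** *For the Hamiltonians (1), and for $H=p^2$, the integrand with all $\psi_j=\psi_0$ is real and of constant sign. So in these cases a divergence cannot be cancelled by oscillation in $\alpha$.*

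In the standard models, $\kappa$ is topological. Define the *regions* of $S$ to be the connected components of the dual graph after deleting the edges dual to $S$. Call a region *free* if it contains no broken face and satisfies the further condition in this table.

| Case | Zero set of $H$ | Further condition |
|---|---|---|
| (i) $-1<\beta<1$ | $z=z'=0$ | the region has no edge |
| (ii) $\beta=\pm1$, $\Omega\ne1$ | $z=(-b/a)^{\pm1}z'$ | every closed walk in the region has equally many forward and backward steps |
| (iii) $H=p^2$ | $z=z'$ | none |

Propagating the relation along the edges of each region shows that $\kappa(S)$ is $D$ times the number of free regions. In case (ii) this uses $0<|b/a|<1$.

A *subgraph* of $G$ consists of a nonempty set of lines and their end vertices. All other half-edges at those vertices count as its legs. Each face of a subgraph lies in one of its regions (see §7).

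**Theorem 4.** *Let $D=4$, and let $G$ be four-valent with $N>0$ and arbitrarily directed lines. In cases (i) and (ii), $\mathcal A_G$ diverges for some test functions if and only if $G$ has a connected planar subgraph of one of these two types.*

- **(R)** *It has two or four legs, all in one of its faces.*
- **(C)** *It has four legs, two in each of two faces. These two faces lie in different regions, one of which is free.*

*Type (C) occurs only in case (ii).*

In case (i), convergence in the absence of (R) is the known power counting of [GW, RVW, GMRV]. Type (C) is the analogue of the critical components found in [V] for orientable fermionic interactions, and of the two-two rings of [CR]. Theorem 4 shows that the non-orientable covariant vertex produces no further type of divergence.

## 3. Factorization over faces

We use the following standard facts about the Moyal algebra [GV]. The matrix base identifies Schwartz functions with rapidly decreasing matrices, $\star$ with the matrix product, and $\operatorname{Tr}$ with the trace. The plane waves $W_k(x)=e^{ik\cdot x}$ and the parity operator $\Pi=(2\pi)^{D/2}\delta_0$ are unitary. They satisfy
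$$W_k\star W_{k'}=e^{-ik\wedge k'}W_{k+k'},\qquad \operatorname{Tr}W_k=\pi^{D/2}\delta(k), \tag{2}$$
$$\Pi\star\Pi=1,\quad \Pi\star W_k=W_{-k}\star\Pi,\quad \operatorname{Tr}(W_k\star\Pi)=2^{-D/2},\quad \delta_x=(2\pi)^{-D/2}W_{Jx}\star\Pi . \tag{3}$$
The function $\psi_0$ is a rank-one projection, and
$$\psi_0\star W_k\star\psi_0=e^{-|k|^2/2}\psi_0. \tag{4}$$

**Lemma 5.** *For every quadratic form $H\ge0$,*
$$e^{-\alpha\hat H}\phi=c(\alpha)\,\mathbb E[W_k\star\phi\star W_{k'}].$$
*Here $c$ is continuous on $[0,\infty)$ with $0<c\le1$, and $(k,k')$ is a centered Gaussian vector. Its variance form $Q_\alpha(z,z')=\operatorname{Var}(k\cdot z+k'\cdot z')$ satisfies*
$$C^{-1}\min(\alpha,1)\,H\le Q_\alpha\le2\alpha H. \tag{5}$$
*For the Hamiltonian (1), $c=\prod_\pm(1-t_\pm^2)^{D/4}$ and*
$$(k,k')=(a\xi_++b\xi_-,\ b\xi_++a\xi_-),$$
*where $\xi_\pm$ are independent centered Gaussian vectors of covariance $t_\pm I_D$.*

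*Proof.* We use the symplectic normal form of a nonnegative quadratic form [H1, Theorem 21.5.3]. It gives $H=\sum_j(X_j^2+Y_j^2)$, where $X_j,Y_j$ are real linear forms, possibly zero. Their quantizations satisfy $[X_j,Y_j]=i\nu_j$ with $\nu_j\ge0$, and commute for different $j$.

By Mehler's formula [H2], the Weyl symbol of $e^{-\alpha\hat H}$ is $c\,e^{-Q_\alpha/2}$, where
$$c=\prod_j\frac1{\cosh\nu_j\alpha},\qquad Q_\alpha=2\sum_j\frac{\tanh\nu_j\alpha}{\nu_j}(X_j^2+Y_j^2).$$
The quotient means $\alpha$ when $\nu_j=0$. This gives (5). Now write $e^{-Q_\alpha/2}=\mathbb E\,e^{i(k\cdot z+k'\cdot z')}$. The Weyl quantization of $e^{i(k\cdot z+k'\cdot z')}$ is $\phi\mapsto W_k\star\phi\star W_{k'}$.

For (1), put $P_+=az+bz'$ and $P_-=bz+az'$. Then
$$H=\sum_\pm\tfrac{1\pm\beta}4|P_\pm|^2,\qquad [P_\pm^\mu,P_\pm^\nu]=\pm2iJ^{\mu\nu},\qquad [P_+^\mu,P_-^\nu]=0 .$$
So the symbol is $\prod_\pm(1-t_\pm^2)^{D/4}e^{-t_\pm|P_\pm|^2/2}$, as required. ∎

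Attach an independent pair $(k_{e'},k_{e''})$ of this kind to each line. Put $O_h=W_{k_h}$ if $h$ is half of a line, and $O_j=\psi_j$ if $j$ is a leg.

**Lemma 6.** *With the $\star$-product taken in the cyclic order of each face,*
$$I_G(\alpha;\psi)=C\prod_ec_e(\alpha_e)\ \mathbb E\prod_f\operatorname{Tr}\Big(\prod_{h\in f}O_h\Big). \tag{6}$$
*The kernel $I_G(\alpha;x)$ is obtained by taking $\psi_j=\delta_{x_j}$.*

*Proof.* After regularization, the law of $(k_{e'},k_{e''})$ has a Schwartz density. Both sides of (6) are continuous and multilinear in these densities. So it suffices to treat densities that are products of a function of $k_{e'}$ and a function of $k_{e''}$.

The line operator is then $\phi\mapsto A_e\star\phi\star B_e$, with $A_e,B_e$ Schwartz. In the matrix base, each corner of a vertex carries a summation index. The factors connect these indices as follows:

- $A_e$ leads from the corner before $e'$ to the corner after $e''$;
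- $B_e$ leads from the corner before $e''$ to the corner after $e'$;
- $\psi_j$ leads from the corner before $j$ to the corner after $j$.

The sums converge absolutely and close into one trace for each cycle of $\sigma\iota$. This proves (6).

Every face contains a factor $A_e$ or $B_e$, which is of trace class, and the operators $\delta_x$ are uniformly bounded. We may therefore insert $\psi_j=\int\psi_j(x)\delta_x\,dx$ and take the integrals outside the traces. ∎

By (2), formula (6) contains delta functions of a Gaussian vector $Y$ that depends affinely on $k$. If $Y$ has invertible covariance and $\Phi$ is bounded and continuous, then
$$\mathbb E[\delta(Y)\Phi(k)]=(\text{density of }Y\text{ at }0)\cdot\mathbb E[\Phi(k)\mid Y=0]. \tag{7}$$
The right side is continuous in the covariance of $k$ as long as that of $Y$ stays invertible. So (7) also computes the limit $\epsilon\downarrow0$ for degenerate Hamiltonians.

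## 4. Proof of Theorem 1

**Step 1: reduction to a Gaussian integral.** Insert (3) into (6), and move every $\Pi$ to the end of its face. This multiplies the momentum at $h$ by $\varepsilon_h$. It leaves one $\Pi$ on each odd face and none on each even face, so only even faces produce a delta function.

Apply $J^{-1}$ to all momenta. This preserves $\wedge$, the delta functions and the Gaussian laws. Up to a constant, the expectation in (6) becomes a product over the $D/2$ coordinate planes. The factor of the first plane is
$$Z=\mathbb E\big[(2\pi)^q\,\delta(Rk^1)\,\delta(Rk^2)\,e^{-i\omega(k^1,k^2)}\big],\qquad k^\mu=y^\mu+T\xi^\mu .$$
Here $\xi^1,\xi^2$ are independent standard Gaussian vectors in $\mathbb R^{2L}$, and $T$ is the matrix with columns $\sqrt{t_i}\,v_i$. The form is $\omega(k,\tilde k)=k\cdot K\tilde k$, where $K$ is antisymmetric, $K_{hh'}=1$ for $h<h'$ in the same face, and $K_{hh'}=0$ for different faces. Note that $\Delta=RT(RT)^{\mathsf T}$.

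**Step 2: the bracket as an exterior form.** Let $\eta_h$ be the basis dual to $\mathbf 1_h$. In the exterior algebra put
$$r_f=\sum_{h\in f}\eta_h,\qquad \omega_f=\sum_{h<h'\text{ in }f}\eta_h\eta_{h'},$$
so that $\omega=\sum_f\omega_f$. Any two one-forms satisfy $(1+r)(1+\eta)=(1+r+\eta)e^{r\eta}$. By induction,
$$\prod_{h\in f}(1+\eta_h)=(1+r_f)e^{\omega_f}.$$
Hence $e^{\omega_f}$ is the sum of all increasing monomials of even degree in the face $f$, and $r_fe^{\omega_f}$ is the sum of those of odd degree. It follows that
$$\langle\,\cdot\,\rangle=r_{f_1}\cdots r_{f_q}\,e^\omega, \tag{8}$$
where $f_1<\dots<f_q$ are the even faces.

If $\det\Delta=0$, the forms $r_{f_i}\circ T$ are linearly dependent, and (8) gives $HU=0$. Assume from now on that $\det\Delta>0$.

**Step 3: evaluation of $Z$.** Choose orthonormal bases $(w_j)$ of $\ker RT$ and $u_1,\dots,u_q$ of its orthogonal complement. Let $\lambda^\mu$ be the vector in that complement with $RT\lambda^\mu=-Ry^\mu$. Then
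$$|\lambda^\mu|^2=Ry^\mu\cdot\Delta^{-1}Ry^\mu,\qquad \zeta^\mu:=y^\mu+T\lambda^\mu\in\ker R .$$
Define
$$M_{jk}=\omega(Tw_j,Tw_k),\qquad c^\mu_j=\omega(Tw_j,\zeta^\mu),\qquad \gamma=\omega(\zeta^1,\zeta^2),\qquad \Lambda=I+M^{\mathsf T}M .$$

By (7), the delta functions contribute $(\det\Delta)^{-1}e^{-(|\lambda^1|^2+|\lambda^2|^2)/2}$. The conditional expectation is
$$\mathbb E\exp\big(-i(\gamma+\chi^1\cdot c^2-\chi^2\cdot c^1+\chi^1\cdot M\chi^2)\big),$$
with $\chi^1,\chi^2$ independent standard Gaussian vectors. Integration over $\chi^1$ gives the factor $e^{-|c^2+M\chi^2|^2/2}$. Complete the square in $\chi^2$ and use $\det\Lambda=\det(I+M)^2$. The result is
$$Z=\frac{\exp\Big(-\frac12\sum_{\mu=1,2}\big(|\lambda^\mu|^2+c^\mu\cdot\Lambda^{-1}c^\mu\big)-i\gamma_*\Big)}{\det\Delta\,\det(I+M)},\qquad \gamma_*=\gamma-c^1\cdot\Lambda^{-1}Mc^2 . \tag{9}$$

**Step 4: three Pfaffian identities.** Write $\operatorname{Pf}(s_1,\dots,s_n)=e^\omega(s_1,\dots,s_n)$. This is the Pfaffian of the matrix $\omega(s_j,s_k)$. Let $B$ range over the sublists of $(Tw_j)$. We claim that
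$$\begin{aligned}
\sum_B\operatorname{Pf}(B)^2&=\det(I+M),\\
\sum_B\operatorname{Pf}(B,\zeta^\mu)^2&=\det(I+M)\;c^\mu\cdot\Lambda^{-1}c^\mu,\\
\sum_B\operatorname{Pf}(B)\operatorname{Pf}(B,\zeta^1,\zeta^2)&=\det(I+M)\,\gamma_* .
\end{aligned} \tag{10}$$

The first identity is the expansion in principal minors.

For the second, border $I+M$ by the column $c^\mu$, the row $-(c^\mu)^{\mathsf T}$ and a zero corner. Expansion in principal minors gives the left side. The Schur complement gives the right side, because $(I+M)^{-1}=\Lambda^{-1}-\Lambda^{-1}M$ and $\Lambda^{-1}M$ is antisymmetric.

For the third, border by both $c^1$ and $c^2$, with corner $\left(\begin{smallmatrix}0&\gamma\\-\gamma&0\end{smallmatrix}\right)$. The same two evaluations give
$$\sum_B\operatorname{Pf}(B,\zeta^1,\zeta^2)^2=\det(I+M)\Big(\det\big(c^\mu\cdot\Lambda^{-1}c^\nu\big)_{\mu,\nu}+\gamma_*^2\Big).$$
This holds with $\gamma$ as an independent matrix entry. Differentiate in $\gamma$, using $\partial_\gamma\operatorname{Pf}(B,\zeta^1,\zeta^2)=\operatorname{Pf}(B)$.

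**Step 5: evaluation of the sums over $A$.** Each sum over $A$ in Theorem 1 is the inner product of two exterior forms on $\mathbb R^{2L}$, obtained by pullback along $T$. We may therefore compute it in the orthonormal basis $(u,w)$.

By (8), the bracket vanishes when fewer than $q$ of its arguments lie outside $\ker R$. For $s_j\in\ker R$, (8) also gives
$$\langle Tu_1,\dots,Tu_q,s_1,\dots,s_n\rangle=\pm\sqrt{\det\Delta}\ \operatorname{Pf}(s_1,\dots,s_n),$$
with a fixed sign.

In $HU$ and in $\operatorname{Im}HV$, only basis subsets containing every $u_j$ contribute. In such terms $y^\mu$ may be replaced by $\zeta^\mu$, since the bracket is alternating.

In $\operatorname{Re}HV$, the subsets omitting exactly one $u_j$ also contribute. Substituting $y^\mu=\zeta^\mu-T\lambda^\mu$ shows that the corresponding bracket equals $\pm(\lambda^\mu\cdot u_j)\sqrt{\det\Delta}\operatorname{Pf}(B)$.

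Using (10), we obtain
$$HU=\det\Delta\,\det(I+M),\qquad \frac{\operatorname{Re}HV}{HU}=\frac12\sum_{\mu=1}^D\big(|\lambda^\mu|^2+c^\mu\cdot\Lambda^{-1}c^\mu\big). \tag{11}$$
Likewise, $\operatorname{Im}HV/HU$ is the sum of $\gamma_*$ over the coordinate planes. Comparison with (9) proves the formula for $I_G$.

It remains to check the nonvanishing statements. If $|\beta|<1$, the range of $T$ contains $\mathbf 1_h$ for every half $h$ of a line. Every face contains such an $h$, so $RT$ is onto and $\det\Delta>0$.

If $\Omega\ne1$ and $G$ has an odd face, the connected dual graph has a spanning forest with exactly one odd face in each tree. For each of its edges choose a copy $i$ with $t_i>0$. Since $ab\ne0$, the corresponding minor of $RT$ is triangular with nonzero diagonal. Again $\det\Delta>0$. ∎

## 5. Proof of Theorem 2

**(a)** If $U=0$, then $HU=0$ by Step 2. So assume $U>0$.

The matrix $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ has eigenvalues $\Omega^{\pm1/2}$, so $\|T\|^2\le\tau$. The matrix $M$ is a compression of $T^{\mathsf T}KT$. Its $j$-th singular value is therefore at most $\tau$ times that of $K$. Hence
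$$1\le\det(I+M)=\det(I+M^{\mathsf T}M)^{1/2}\le\det(I+\tau^2K^{\mathsf T}K)^{1/2}=\det(I+\tau K).$$
By Step 2, every principal Pfaffian of even size within one face equals $1$. So
$$\det(I+\tau K)=\prod_f\sum_{n\text{ even}}\binom{\ell_f}n\tau^n .$$
With (11), this proves the bounds on $HU$.

Next, $\frac12\sum_\mu|\lambda^\mu|^2=\mathcal E$. Since $\Lambda\ge I$ and $\|K\|\le\ell$,
$$0\le c^\mu\cdot\Lambda^{-1}c^\mu\le\tau\ell^2|\zeta^\mu|^2\le2\tau\ell^2\big(|y^\mu|^2+\tau|\lambda^\mu|^2\big).$$
Summing over $\mu$ in (11) proves the bounds on $\operatorname{Re}HV$.

**(b)** This is the usual matrix-forest argument; compare [F]. By Cauchy–Binet,
$$U=\sum_{|A|=q}t^A\det(Rv_A)^2 .$$
The matrix $Rv_A$ splits into blocks, one for each component of the spanning subgraph $A$. Its determinant vanishes unless each component has as many edges as even faces. Such a component is either a tree with exactly one odd face, or unicyclic with no odd face.

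Expand repeatedly along the rows of even faces that are leaves. This gives the stated edge factors and leaves only cycles. The determinant for a cycle is, up to sign, the stated binomial.

**(c)** We use the following lemma, which is needed again in §6.

**Lemma 7.** *Let $B_1,\dots,B_L$ be nonnegative quadratic forms on a Euclidean space, with positive definite sum. Put $V_j=\bigcap_{e>j}\ker B_e$. For $0<\alpha_1\le\dots\le\alpha_L$,*
$$\det\sum_e\alpha_eB_e\asymp\prod_j\alpha_j^{\dim V_j-\dim V_{j-1}} .$$

*Proof.* Since $\alpha_e\le\alpha_1+\dots+\alpha_e\le L\alpha_e$, we have
$$\sum_e\alpha_eB_e\asymp\sum_j\alpha_j(B_j+\dots+B_L)$$
as quadratic forms. The form $B_j+\dots+B_L$ has kernel $V_{j-1}$. It is therefore comparable to the orthogonal projection $\pi_j$ onto $V_{j-1}^\perp$.

The spaces $V_j$ increase from $V_0=0$ to the whole space $V_L$. On $V_j\cap V_{j-1}^\perp$, the operator $\sum_k\alpha_k\pi_k$ is the scalar $\alpha_1+\dots+\alpha_j\asymp\alpha_j$. The determinant is monotone on nonnegative forms, so the claim follows. ∎

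For $\alpha_e\le1$, each $t_{e\pm}$ either vanishes identically or is comparable to $\alpha_e$. By (a), $HU\asymp\det\Delta$. Lemma 7 now gives (c).

If $|\beta|<1$, the vectors $v_{e\pm}$ span the same plane as $\mathbf 1_{e'},\mathbf 1_{e''}$. The rank in $d(S)$ is then the number of even faces that meet a line outside $S$. ∎

## 6. Proof of Theorem 3

Apply (6) with Schwartz test functions. By (2), an unbroken face $f$ contributes a constant, a phase and $\delta(\sum_{h\in f}k_h)$. A broken face contributes the trace of a product of unitaries and at least one $\psi_j$.

Let $\Phi(k)$ be the product of these phases and traces. It is continuous, and
$$|\Phi|\le\prod_j\|\psi_j\|_{\rm tr}.$$
The covariance of $Y=(\sum_{h\in f}k_h)_{f\text{ unbroken}}$ is the quadratic form
$$\Sigma_\alpha(z)=\sum_eQ_{e,\alpha_e}(z_{f(e')},z_{f(e'')})\qquad\text{on }\mathcal Z .$$
By (5), its kernel has dimension $\kappa(\emptyset)$. When this is zero, (7) gives
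$$I_G(\alpha;\psi)=C\prod_ec_e(\alpha_e)\,(\det\Sigma_\alpha)^{-1/2}\ \mathbb E[\Phi\mid Y=0]. \tag{12}$$

Suppose that all $\psi_j=\psi_0$. By (2) and (4), $\Phi(k)=e^{-k\cdot Bk/2}$ for a fixed complex symmetric matrix $B$ with $\operatorname{Re}B\ge0$. Conditioned on $Y=0$, the vector $k$ is centered Gaussian. Its conditional covariance $X$ is at most its unconditioned covariance. Hence
$$\big|\mathbb E[\Phi\mid Y=0]\big|=|\det(I+XB)|^{-1/2}\ge(1+\|X\|\,\|B\|)^{-LD}. \tag{13}$$
By (5), the right side is bounded away from zero when $\alpha$ is bounded.

If $\kappa(\emptyset)>0$, apply (12) and (13) to the regularized integrand. As $\epsilon\downarrow0$, the determinant tends to zero and (13) remains bounded below. So the integrand tends to infinity in modulus.

Assume now that $\kappa(\emptyset)=0$. Put
$$B_e(z)=H_e(z_{f(e')},z_{f(e'')}),\qquad F(\alpha)=\Big(\det\sum_e\alpha_eB_e\Big)^{-1/2}.$$

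**(a)** On $(0,1]^L$ we have $c_e\asymp1$, and (5) gives $(\det\Sigma_\alpha)^{-1/2}\asymp F(\alpha)$. Lemma 7 applies with $\dim V_j=\kappa(S_j)$. The upper bound follows from (12) and the bound on $\Phi$. The lower bound follows from (13).

**(b)** In a Hepp sector substitute $\alpha_j=u_ju_{j+1}\cdots u_L$, with $u_j\in(0,1]$. By Lemma 7,
$$F(\alpha)\,d\alpha\asymp\prod_ju_j^{\,|S_j|-\kappa(S_j)/2}\,\frac{du_j}{u_j}.$$
Every nonempty $S$ is an $S_j$ for some sector. So $F$ is integrable on $(0,1]^L$ exactly when $2|S|>\kappa(S)$ for all nonempty $S$. With the lower bound in (a), this proves necessity.

For sufficiency, (5) and (12) give, for all $\alpha$,
$$|I_G(\alpha;\psi)|\le C\prod_j\|\psi_j\|_{\rm tr}\ F\big((\min(\alpha_e,1))_e\big).$$
The function $F$ is nonincreasing in each variable. So an integral of this majorant over $\alpha_e>1$, against $e^{-m^2\alpha_e}$, is at most $m^{-2}$ times its unweighted integral over $0<\alpha_e\le1$. Integrability on the unit cube therefore suffices.

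**(c)** Reverse the second coordinate in every coordinate plane of every $k_h$. For the stated Hamiltonians, this preserves the law of $k$ and the condition $Y=0$. It changes the sign of $\wedge$, so it conjugates $\Phi$. Thus (12) is real. It is also continuous in $\alpha$, and nonzero by (13). ∎

## 7. Proof of Theorem 4

For nonempty $S\subset E$, put
$$\deg S=|S|-\tfrac12\kappa(S)=|S|-2\,\#\{\text{free regions of }S\}.$$
The dual graph is connected and contains a broken face, so $\kappa(\emptyset)=0$. By Theorem 3, the amplitude diverges for some test functions if and only if $\deg S\le0$ for some $S$.

**Faces and regions.** Let $G_1,\dots,G_k$ be the components of the subgraph defined by $S$. Let $G_i$ have $L_i$ lines, $N_i$ legs, $F_i$ faces and genus $g_i$. Each $N_i$ is even. It is also positive, because $G$ is connected and has a leg.

Following a face of $G_i$ traces a closed walk in the dual graph. The walk has one step for each leg of that face which is not a leg of $G$. These steps cross lines outside $S$, so the face lies in a single region. We obtain three facts.

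1. A face without legs is an entire region, and this region is free.
2. In case (i), a face with a leg lies in a non-free region.
3. In case (ii), a face with an odd number of legs lies in a non-free region. Indeed, that region contains either a broken face of $G$ or a closed walk of odd length.

**An exact formula for the degree.** Let $\Gamma$ be the bipartite multigraph whose nodes are the components $G_i$ and the regions. Each face of $G_i$ gives one edge, joining $G_i$ to the region of that face. Since $G$ is connected, so is $\Gamma$.

Suppose there are $r$ regions, of which $n\ge1$ are not free. The cycle rank of $\Gamma$ is
$$b_1(\Gamma)=\sum_iF_i-k-r+1 .$$
Euler's formula and four-valence give $L_i-2(F_i-1)=\frac12(N_i-4)+4g_i$. Substituting both into $\deg S=\sum_iL_i-2(r-n)$ yields
$$\deg S=\sum_i\Big(\frac{N_i-4}2+4g_i\Big)+2b_1(\Gamma)+2(n-1). \tag{14}$$
This formula holds in all three cases (i)–(iii).

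**Types (R) and (C) diverge.** For either type, fact 1 shows that $\Gamma$ is a star and that $n=1$. By (14), $\deg S=(N_1-4)/2\le0$. Fact 2 excludes type (C) in case (i).

**There are no other divergences.** Suppose that $\deg S\le0$ and that $G$ has no subgraph of type (R). We find one of type (C).

Choose a spanning tree of $\Gamma$, rooted at a non-free region. Each $G_i$ then has a parent edge. Call any other edge at $G_i$ *costly* if it is outside the tree or leads to a non-free region. There are exactly $b_1(\Gamma)+n-1$ costly edges. If $c_i$ of them meet $G_i$, then (14) becomes
$$\deg S=\sum_id_i,\qquad d_i=\frac{N_i-4}2+4g_i+2c_i .$$

If $N_i=2$ and $g_i\ge1$, then $d_i\ge3$. If $N_i=2$ and $g_i=0$, the two legs lie in different faces, since (R) is excluded. By fact 2 or 3, both faces lie in non-free regions. At least one of them is not the parent edge, so $c_i\ge1$ and $d_i\ge1$. If $N_i\ge4$, then $d_i\ge0$, with equality only when $N_i=4$ and $g_i=c_i=0$.

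Hence $\deg S\le0$ forces $N_i=4$ and $g_i=c_i=0$ for every $i$. In particular, $\Gamma$ is a tree and every region other than the root is free.

Choose a component $G_i$ farthest from the root. Its $F_i-1$ child regions are leaves of $\Gamma$. They meet no line of any other component, so they are also free regions of the subgraph $G_i$ alone. The remaining face of $G_i$ lies in a different region.

In case (i), fact 2 puts all four legs in that remaining face. This is type (R), a contradiction.

In case (ii), fact 3 shows that each face in a child region has an even number of legs. Since the total is four, so does the remaining face. Type (R) is excluded, so the legs split as $2+2$. The two faces lie in different regions, and at least one of these regions is free. Thus $G_i$ is of type (C). ∎

**Two consequences.**

First, take $S=E$, and let $G$ have genus $g$ and $B$ broken faces. Then (14) gives $\deg E=\frac12(N-4)+4g+2(B-1)$. This is the matrix-base exponent of [GW]. Theorem 3(a) shows that it is attained for every such graph.

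Second, consider a cycle with one vertex carrying two adjacent external legs and $k$ further vertices each carrying a non-planar tadpole. This graph has $k-1$ unbroken faces. Each is bounded by both sides of one line of the cycle and by the two adjacent tadpole lines.

For $H=p^2$, the set of tadpole lines has degree $k-2(k-1)=2-k$. This is the ultraviolet/infrared mixing of [MRS], divergent for $k\ge2$.

In case (ii), a free region cannot contain a dual loop. So $j\ge1$ free regions require at least $j$ cycle lines and $j+1$ tadpole lines in $S$. Every degree is then at least $1$, and the graph converges for all $k$. A magnetic field alone removes this divergence, without a confining potential.
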